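# A short proof of a corrected saddlepoint theorem for spatial panel data models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, La Vecchia, Ronchetti and Scaillet state that saddlepoint density and tail approximations for the Gaussian maximum likelihood estimator in a spatial panel have relative error $O(1/m)$, where $m=n(T-1)$. As printed, the statement is false, and we give counterexamples that satisfy its hypotheses. We prove that the same two formulas do have relative error $O(1/m)$, uniformly on a fixed interval, once the cumulant generating function in them is corrected. The proof uses Fourier inversion, Laplace's method and one integration by parts.

## 1. The claim, earlier work, and what is new

Let $\mathcal K(0)=0$ and $\mathcal K''>0$ near $0$. Let $\nu$ be the root near $0$ of $\mathcal K'(\nu)=z$. The saddlepoint density and the Lugannani–Rice tail formula are

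$$p_{\mathcal K}(z)=\Big(\frac{m}{2\pi\mathcal K''(\nu)}\Big)^{1/2}e^{m[\mathcal K(\nu)-\nu z]},\qquad 
\mathrm{LR}_{\mathcal K}(z)=1-\Phi(r)+\phi(r)\Big(\frac1{\tilde r}-\frac1r\Big),$$

where $r=\operatorname{sgn}(\nu)\sqrt{2m[\nu z-\mathcal K(\nu)]}$ and $\tilde r=\nu\sqrt{m\mathcal K''(\nu)}$. The value at $\nu=0$ is defined by continuity.

Let $\hat\theta$ be the maximum likelihood estimator and $Z=q(\hat\theta)-q(\theta_0)$. The main theorem of [1] is its Proposition 4. It says that, under Assumptions A–D there, these formulas give the density and tail of $Z$ with relative error $O(1/m)$. Its $\mathcal K$ is a particular quartic polynomial with no linear term. We follow the arXiv version of [1]. That version normalises by $n$, which only rescales $\mathcal K$, and it omits the sample size from $\tilde r$, which we treat as a misprint.

**Earlier work.** The argument in [1] has five stages: a von Mises expansion, a reduction to a $U$-statistic, a computation of cumulants, an Edgeworth expansion adapted from [2] (its Proposition 3), and tilting as in [3]. I know of no other proof or correction.

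For spatial models, Robinson and Rossi [4] obtained an Edgeworth expansion without covariates, and Martellosio and Hillier [5] proposed a Lugannani–Rice approximation. For independent observations, the joint density formula used below goes back to Field [6] and Skovgaard [7]; see also [8, 9]. Marginal tail formulas in that setting are in [9, 10].

**What is new.** The printed statement cannot be proved, because it is false (Section 7). Theorem 1 keeps its two formulas and its error rate, covers the full model, and drops Assumptions B and D. It makes three changes.

1. The function $\mathcal K$ is different. Section 7 shows that the printed variance is wrong, that a linear term is needed, and that a quartic cannot work in general on a fixed interval.
2. The closed formulas require a smooth $q$. Section 7 shows that the two derivatives in Assumption C do not suffice for any quartic formula. For such $q$ we obtain the same error rate from an integral formula.
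3. The variable $z$ ranges over a fixed neighbourhood of $0$, and the density statement omits an event of exponentially small probability. Some omission is necessary: Assumption C allows $q=q(\theta_0)$ on an open set away from $\theta_0$, which gives $Z$ an atom at $0$. The tail statement omits nothing.

The simplification comes from tilting the score, which is exactly a quadratic polynomial in Gaussian variables. A single pointwise inequality, (7), then handles the random Jacobian, multiple roots and degenerate maxima together. No expansion of the estimator, $U$-statistic or Edgeworth theorem is needed. The smoothed count of roots in Section 4 is the Kac–Rice device, and the integration by parts in Section 5 is Temme's [11].

## 2. Setting and theorem

Remove the fixed effects by the orthonormal transformation of [1, 12], and stack the $T-1$ remaining periods. Put $W=\mathrm{Id}_{T-1}\otimes W_n$, $M=\mathrm{Id}_{T-1}\otimes M_n$, $S=\mathrm{Id}-\lambda W$ and $R=\mathrm{Id}-\rho M$. A subscript $0$ denotes the true value. The model is

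$$R_0(S_0y-X\beta_0)=\sigma_0\varepsilon,\qquad \varepsilon\sim N(0,\mathrm{Id}_m).$$

The parameter $\theta=(\beta,\lambda,\rho,\sigma^2)$ ranges over $\Theta=\mathbb R^k\times\Lambda_1\times\Lambda_2\times(0,\infty)\subset\mathbb R^d$. The sets $\Lambda_i$ are compact and $\theta_0$ is interior. Define

$$\ell(\theta)=-\tfrac12\log\sigma^2+\frac{\log|\det RS|}{m}-\frac{|R(Sy-X\beta)|^2}{2m\sigma^2},\qquad L=E\ell,\qquad s=\nabla\ell .$$

Let $\hat\theta$ be any measurable maximiser of $\ell$. If there is none, let $\hat\theta$ be a fixed point other than $\theta_0$.

Throughout, $m$ is large and $c,C$ are positive constants independent of $m$. A function depending on $m$ is called *smooth* if each of its derivatives is bounded uniformly in $m$ on a fixed neighbourhood. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms.

### Hypotheses

Put $G_1=RWS^{-1}R^{-1}$ and $G_2=MR^{-1}$.

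- **(H1)** $\|W\|,\|M\|,\|S^{-1}\|,\|R^{-1}\|\le C$ on $\Theta$, and $c\le X'X/m\le C$.
- **(H2)** At $\theta_0$, $\|a_1(G_1+G_1')+a_2(G_2+G_2')+a_3\mathrm{Id}\|_F^2\ge cm|a|^2$ for all $a\in\mathbb R^3$.
- **(H3)** $\liminf_m[L(\theta_0)-L(\theta)]>0$ for each $\theta\ne\theta_0$.

If some parameters are known, delete them from $\theta$ and delete the corresponding terms from (H2).

These hypotheses follow from Assumption A of [1], which incorporates Assumptions 2–5 and 7 of Lee and Yu [12].

Their bounded row and column sums and their nonsingular limiting design give (H1).

The quantity in A(iv) is the determinant of the Gram matrix of the three matrices in (H2), for the inner product $m^{-1}\operatorname{tr}(A'B)$. This Gram matrix has bounded entries, so A(iv) gives (H2).

For (H3), put $F=(\sigma_0/\sigma)RSS_0^{-1}R_0^{-1}$. Then

$$2[L(\theta_0)-L(\theta)]=\frac{|R\{X(\beta_0-\beta)+(\lambda_0-\lambda)WS_0^{-1}X\beta_0\}|^2}{m\sigma^2}+\frac{\operatorname{tr}FF'-m-\log\det FF'}{m}.$$

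Both terms are nonnegative. The identification condition, Assumption 7 of [12], keeps one of them away from zero when $(\lambda,\rho)\ne(\lambda_0,\rho_0)$. In the remaining case (H1) suffices.

### The corrected cumulant generating function

Let

$$K(t,\theta)=m^{-1}\log E\,e^{m\,t\cdot s(\theta)}.$$

This is an explicit Gaussian integral; see (2) and (3). For $\theta$ near $\theta_0$, let $t=t(\theta)$ be the small root of $\nabla_tK=0$. At this $t$, put

$$I(\theta)=-K,\qquad V(\theta)=\nabla_t^2K,\qquad J(\theta)=-E\big[\nabla^2\ell(\theta)\,e^{m(t\cdot s(\theta)-K)}\big],$$

$$\alpha=\frac{\det J}{\sqrt{\det V}},\qquad p_*(\theta)=\Big(\frac m{2\pi}\Big)^{d/2}\alpha(\theta)\,e^{-mI(\theta)}.$$

Let $q$ be measurable with $\nabla q(\theta_0)\neq0$, and normalise it so that $q(\theta_0)=0$. For smooth $q$ and small $\nu$, let $\theta_\nu$ be the minimiser near $\theta_0$ of $I-\nu q$, and let $H_\nu$ be the Hessian of $I-\nu q$ there. Define

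$$\mathcal K(\nu)=\underbrace{\nu q(\theta_\nu)-I(\theta_\nu)}_{\mathcal K_0(\nu)}+\frac1m\log\frac{\alpha(\theta_\nu)}{\sqrt{\det H_\nu}}. \tag{1}$$

**Theorem 1.** *Assume (H1)–(H3), and let $U$ be a sufficiently small fixed open ball centred at $\theta_0$. All error terms below are uniform.*

**(a)** *$P(\hat\theta\notin U)\le Ce^{-cm}$, and on $U$ the estimator has a density equal to $p_*(\theta)\,(1+O(1/m))$.*

**(b)** *If $q$ is $C^1$ near $\theta_0$, the measure $P(Z\in\cdot\,,\ \hat\theta\in U)$ has a density*

$$f(z)=(1+O(1/m))\int_{U\cap\{q=z\}}\frac{p_*}{|\nabla q|}\,d\mathrm{Area}.$$

**(c)** *If $q$ is $C^\infty$ near $\theta_0$, there is a fixed $\delta>0$ such that, for $|z|\le\delta$,*

$$f(z)=p_{\mathcal K}(z)\,(1+O(1/m)),\qquad P(Z>z)=\mathrm{LR}_{\mathcal K}(z)\,(1+O(1/m)).$$

**(d)** *For any fixed $A$ and $|z|\le Am^{-2/5}$, part (c) remains true when $\mathcal K$ is replaced by its Taylor polynomial of degree four at $0$.*

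## 3. Preliminaries

### The likelihood is affine in a few quadratic forms

The vector $R(Sy-X\beta)$ is a polynomial in $(\beta,\lambda,\rho)$. Up to sign, its coefficients are $y,Wy,My,MWy$ and the columns of $X$ and $MX$. Let $x\in\mathbb R^N$ list the centred inner products of these vectors, divided by $m$. Then

$$\ell(\theta)=L(\theta)+a(\theta)\cdot x,\qquad mx_j=\varepsilon'A_j\varepsilon-\operatorname{tr}A_j+b_j'\varepsilon .$$

Here $N$ and the function $a$ do not depend on $m$, and each $A_j$ is symmetric. By (H1), $\|A_j\|\le C$, $|b_j|\le C\sqrt m$, and $L$ is smooth on compact subsets of $\Theta$. The covariance of $x$ may be singular.

With $A_u=\sum u_jA_j$ and $b_u=\sum u_jb_j$, completing the square gives

$$\kappa(u):=\frac1m\log Ee^{mu\cdot x}=\frac{-\log\det(\mathrm{Id}-2A_u)-2\operatorname{tr}A_u+b_u'(\mathrm{Id}-2A_u)^{-1}b_u}{2m}. \tag{2}$$

This function is analytic and bounded on a fixed complex ball about $0$, so it is smooth by Cauchy's estimates. Since $\kappa(u)=O(|u|^2)$, Chernoff's bound gives $P(|x|>\eta)\le Ce^{-cm}$ for each fixed $\eta>0$.

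For small real $u$, put $dP_u=e^{m(u\cdot x-\kappa(u))}dP$. Under $P_u$ the vector $\varepsilon$ is Gaussian with covariance $(\mathrm{Id}-2A_u)^{-1}$, and $E_ux=\nabla\kappa(u)$. If $B=B(\theta)$ is the Jacobian matrix of $a$, then

$$s=\nabla L+B'x,\qquad K(t,\theta)=t\cdot\nabla L(\theta)+\kappa(Bt). \tag{3}$$

The usual likelihood identities give $\nabla L(\theta_0)=0$ and $\Sigma:=-\nabla^2L(\theta_0)=m\operatorname{Cov}s(\theta_0)$.

**Lemma 2.** *We have $\Sigma\ge c$. For real $u$ near $0$, $\theta$ near $\theta_0$ and all $\xi\in\mathbb R^d$,*

$$\big|E_ue^{im\xi\cdot s(\theta)}\big|\le(1+c|\xi|^2)^{-cm}.$$

*Proof.* Put $e=R(Sy-X\beta)/\sigma$. Differentiating $\ell$ gives

$$m\,\xi\cdot s=e'Qe-\operatorname{tr}Q+e'(RX\xi_\beta+\xi_\lambda G_1RX\beta)/\sigma,$$

where $Q$ is the symmetric part of $\xi_\lambda G_1+\xi_\rho G_2+\xi_{\sigma^2}\mathrm{Id}/(2\sigma^2)$. Let $\bar\xi=(\xi_\lambda,\xi_\rho,\xi_{\sigma^2})$. The $G_i$ are Lipschitz in operator norm, so (H2) persists near $\theta_0$ and gives

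$$\|Q\|_F^2\ge cm|\bar\xi|^2\ge c'm\|Q\|^2. \tag{4}$$

At $\theta_0$ we have $e=\varepsilon$, so

$$m\,\xi'\Sigma\xi=2\|Q\|_F^2+|RX\xi_\beta+\xi_\lambda G_1RX\beta|^2/\sigma^2 .$$

The first term controls $\bar\xi$, and by (H1) the second then controls $\xi_\beta$. Thus $\Sigma\ge c$. By smoothness, $m\operatorname{Cov}_us(\theta)=B'\nabla^2\kappa(u)B\ge c$ near $(0,\theta_0)$.

Under $P_u$, the vector $e$ is Gaussian with covariance between $c$ and $C$. Standardising and rotating it, we get

$$m\,\xi\cdot s=\text{const}+\sum_j(\mu_j\zeta_j^2+\gamma_j\zeta_j)$$

with independent standard normal $\zeta_j$. Standardising changes both norms of $Q$ by bounded factors. So (4) gives $\sum\mu_j^2\ge cm\mu^2$, where $\mu=\max|\mu_j|$. By concavity of the logarithm, $\sum\log(1+4\mu_j^2)\ge cm\log(1+4\mu^2)$. Using also $\tau\ge\log(1+\tau)$,

$$\begin{aligned}-\log\big|E_ue^{im\xi\cdot s}\big|&=\frac14\sum_j\log(1+4\mu_j^2)+\frac12\sum_j\frac{\gamma_j^2}{1+4\mu_j^2}\\&\ge cm\Big[\log(1+4\mu^2)+\frac{|\gamma|^2/m}{1+4\mu^2}\Big]\ \ge\ cm\log\Big(1+4\mu^2+\frac{|\gamma|^2}m\Big).\end{aligned}$$

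Finally, $2m\mu^2+|\gamma|^2\ge\operatorname{Var}_u(m\xi\cdot s)\ge cm|\xi|^2$. ∎

The bound in Lemma 2 has integral $O(m^{-d/2})$, and its integral outside any fixed ball about $0$ is $O(e^{-cm})$. In particular, $s(\theta)$ has a continuous density under $P_u$, bounded by $Cm^{d/2}$.

**Lemma 3.** *For every small ball $U_0$ about $\theta_0$ there is $\eta>0$ with the following property. If $|x|\le\eta$, then $\nabla^2\ell\le-c$ on $U_0$, and $\ell$ has a unique maximiser on $\Theta$, which lies in $U_0$. Hence $P(\hat\theta\notin U_0)\le Ce^{-cm}$.*

*Proof.* Let $|x|\le\eta\le1$ and fix $(\lambda,\rho)$. The maximising $\beta$ is a least-squares coefficient. It satisfies $|RX\beta|\le|RSy|\le C\sqrt m$, so $|\beta|\le C$.

The maximising $\sigma^2$ is $|R(Sy-X\beta)|^2/m$. Uniformly in bounded $\beta$, this is within $O(\eta)$ of its expectation, which lies between $c$ and $C$. For small $\eta$, the maximisation can therefore be confined to a fixed compact subset of $\Theta$.

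On that set, $\ell-L=O(\eta)$. Equicontinuity and (H3) give $L\le L(\theta_0)-c$ outside $U_0$, so for small $\eta$ the maximum is attained only in $U_0$. On $U_0$ we have $\nabla^2\ell=-\Sigma+O(|\theta-\theta_0|+\eta)$, which gives concavity and uniqueness. ∎

**Lemma 4 (Laplace's method).** *Let $g,\psi$ be smooth complex functions on a fixed ball about $0$ in $\mathbb R^d$. Suppose that $g(0)=0$, $\nabla g(0)=0$, $V=\nabla^2g(0)$ is real, and $\operatorname{Re}g(\xi)\ge c|\xi|^2$. Then*

$$\int\psi e^{-mg}\,d\xi=\Big(\frac{2\pi}m\Big)^{d/2}\frac{\psi(0)+c_1/m+O(m^{-3/2})}{\sqrt{\det V}},$$

*where $c_1$ is a universal polynomial in $V^{-1}$ and the derivatives of $g,\psi$ at $0$.*

*Proof.* Put $\xi=h\zeta$ with $h=m^{-1/2}$, and note that

$$h^{-2}g(h\zeta)=\int_0^1(1-\tau)\,\zeta'\nabla^2g(\tau h\zeta)\zeta\,d\tau .$$

Expand the integrand $\psi(h\zeta)\exp(-h^{-2}g(h\zeta))$ to second order in $h$. The remainder is at most $Ch^3(1+|\zeta|)^Ce^{-c|\zeta|^2}$. The coefficients are polynomials times $e^{-\zeta'V\zeta/2}$, and the coefficient of $h$ is odd. Extending their integrals to $\mathbb R^d$ costs $O(e^{-cm})$. ∎

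## 4. The joint density: proof of (a)

By (3), with $\vartheta=\theta-\theta_0$,

$$K(t,\theta)=\tfrac12t'\Sigma t-t'\Sigma\vartheta+O(|t|^3+|\vartheta|^3).$$

The implicit function theorem gives a smooth root $t(\theta)=\vartheta+O(|\vartheta|^2)$ on a fixed ball. Hence $I,V,J$ are smooth, and

$$I(\theta)=\tfrac12\vartheta'\Sigma\vartheta+O(|\vartheta|^3),\qquad V(\theta_0)=J(\theta_0)=\Sigma. \tag{5}$$

Put $u_\theta=B(\theta)t(\theta)$ and $x_\theta=\nabla\kappa(u_\theta)$. Both vanish at $\theta_0$, and

$$dP_{u_\theta}=e^{m\,t(\theta)\cdot s(\theta)+mI(\theta)}\,dP .$$

Fix $U_0$ and $\eta$ as in Lemma 3. Take $U\subset U_0$ so small that $|x_\theta|\le\eta/2$ and $J,V\ge c$ on $U$. Lemma 3, applied to $U$, gives the first assertion of (a).

### Step 1. Counting roots

Let $D(\theta,x)=\det(-\nabla^2\ell(\theta))$. This is a polynomial in $x$, and $D(\theta,x_\theta)=\det J(\theta)$. Let $\Gamma=C(1+|x|)$ be a bound for $\|\nabla^2\ell\|$ on $U_0$, and put

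$$D_-=D\,\mathbf 1_{|x|\le\eta},\qquad D_+=D_-+\Gamma^d\,\mathbf 1_{|x|>\eta}.$$

Let $\phi_h$ be the $N(0,h^2\mathrm{Id}_d)$ density. Let $\chi\ge0$ be continuous with compact support in $U$.

If $|x|\le\eta$, then $s$ is a diffeomorphism from $U_0$ onto its image and vanishes at $\hat\theta$. By change of variables, $\int\chi\,\phi_h(s)D\,d\theta$ is at most $\max\chi$ and tends to $\chi(\hat\theta)$ as $h\to0$.

If $|x|>\eta$ and $\hat\theta\in U$, then $s(\hat\theta)=0$, so $|s(\theta)|\le\Gamma|\theta-\hat\theta|$ on $U$. Hence

$$\int\chi\,\phi_h(s)\,\Gamma^d\,d\theta\ \ge\ \int\chi(\theta)\,\phi_{h/\Gamma}(\theta-\hat\theta)\,d\theta\ \longrightarrow\ \chi(\hat\theta).$$

If $\hat\theta\notin U$, then $\chi(\hat\theta)=0$. Dominated convergence and Fatou's lemma now give

$$\lim_{h\to0}\int\chi\,E[\phi_h(s)D_-]\,d\theta\ \le\ E\chi(\hat\theta)\ \le\ \liminf_{h\to0}\int\chi\,E[\phi_h(s)D_+]\,d\theta. \tag{6}$$

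### Step 2. Replacing both weights by exponentials

Put $\Delta=x-x_\theta$ and $v=\nabla_x\log D(\theta,x_\theta)$. The vector $v$ is smooth in $\theta$. Let $\mathcal W$ be the set of coordinate vectors of $\mathbb R^N$ multiplied by $\pm\sqrt m$. For all $x$,

$$\big|D_\pm-e^{v\cdot\Delta}\det J\big|\ \le\ C|\Delta|^2e^{C|\Delta|}\ \le\ \frac {C'}m\sum_{w\in\mathcal W}e^{w\cdot\Delta}. \tag{7}$$

When $|\Delta|\le\eta/2$, we have $D_\pm=D$, and the first inequality is Taylor's theorem. When $|\Delta|>\eta/2$, it holds because both terms on the left are $O(e^{C|\Delta|})$. The second inequality follows from $\tau^2e^{\tau/2}\le Ce^\tau$ with $\tau=\sqrt m\max_j|\Delta_j|$.

### Step 3. Tilting

For $|w|\le\sqrt m$, let $\omega(w)$ be the density of $s(\theta)$ at $0$ under the measure $e^{w\cdot\Delta}dP$. This measure is a multiple of $P_{w/m}$. By Lemma 2, for fixed $m$, we therefore have $E[\phi_h(s)e^{w\cdot\Delta}]\to\omega(w)$ as $h\to0$, boundedly in $\theta$.

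Replacing $P$ by $P_{u_\theta}$ multiplies the density at $s=0$ by $e^{mI}$. Fourier inversion thus gives

$$\omega(w)=e^{-mI}\Big(\frac m{2\pi}\Big)^d\int E_{u_\theta}e^{w\cdot\Delta+im\xi\cdot s}\,d\xi .$$

The integrand is the characteristic function in Lemma 2 at $u=u_\theta+w/m$, multiplied by

$$E_{u_\theta}e^{w\cdot\Delta}=\exp\{m[\kappa(u_\theta+w/m)-\kappa(u_\theta)]-w\cdot\nabla\kappa(u_\theta)\}=e^{O(|w|^2/m)}.$$

Therefore

$$\omega(w)=O(m^{d/2}e^{-mI})\qquad(w\in\mathcal W). \tag{8}$$

For bounded $w$, restrict the integral to a small fixed ball, at a cost of $O(e^{-cm})$. There the integrand equals $\psi e^{-mg}$, where

$$g(\xi)=K(t,\theta)-K(t+i\xi,\theta)=\tfrac12\xi'V\xi+O(|\xi|^3),$$

$$\psi(\xi)=\exp\int_0^1w\cdot\big[\nabla\kappa(u_\theta+iB\xi+\tau w/m)-x_\theta\big]\,d\tau .$$

Both functions are smooth, and $\psi(0)=1+O(1/m)$. Lemma 4 gives

$$\omega(w)=\Big(\frac m{2\pi}\Big)^{d/2}\frac{e^{-mI}}{\sqrt{\det V}}\,(1+O(1/m))\qquad(|w|\le C). \tag{9}$$

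Insert (7) into (6), and use (8) and (9) with $w=v$. The result is

$$\Big|E\chi(\hat\theta)-\int\chi p_*\Big|\le\frac Cm\int\chi p_* .$$

Since $\chi\geq0$ is arbitrary, this proves (a). ∎

## 5. The scalar formulas: proof of (b)–(d)

Part (b) follows from (a) by the coarea formula.

### The density in (c)

By (5), $I-\nu q$ is uniformly convex on $U$ for small $\nu$, and its minimiser $\theta_\nu$ is smooth in $\nu$. Differentiating $\nabla I(\theta_\nu)=\nu\nabla q(\theta_\nu)$ gives $d\theta_\nu/d\nu=H_\nu^{-1}\nabla q$. Hence

$$\mathcal K_0'(\nu)=q(\theta_\nu),\qquad \mathcal K_0''(\nu)=(\nabla q)'H_\nu^{-1}\nabla q\ge c .$$

By (1) and (5), $\mathcal K(0)=0$ and $\mathcal K'(0)=O(1/m)$.

For small $z$, let $\bar\nu$ solve $\mathcal K_0'(\bar\nu)=z$. Then $\theta_{\bar\nu}$ lies on the surface $\{q=z\}$. On this surface $I$ differs from $I-\bar\nu q$ by a constant, so there

$$I(\theta)\ge I(\theta_{\bar\nu})+c|\theta-\theta_{\bar\nu}|^2 .$$

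Near $\theta_{\bar\nu}$, write the surface as a graph over its tangent plane, and apply Lemma 4 in dimension $d-1$ to the integral in (b). The rest of the surface has bounded area and contributes an exponentially small fraction.

Since $\theta_{\bar\nu}$ is a critical point of $I-\bar\nu q$, the Hessian of the phase is the restriction $H^{\rm tan}$ of $H_{\bar\nu}$ to the tangent plane. Cramer's rule gives $|\nabla q|^2\det H^{\rm tan}=\mathcal K_0''(\bar\nu)\det H_{\bar\nu}$. So, by (1),

$$f(z)=\Big(\frac m{2\pi\mathcal K_0''(\bar\nu)}\Big)^{1/2}e^{m[\mathcal K(\bar\nu)-\bar\nu z]}\,(1+O(1/m)). \tag{10}$$

The root $\nu$ of $\mathcal K'(\nu)=z$ satisfies $\nu-\bar\nu=O(1/m)$. The exponent is stationary at $\nu$, so replacing $\bar\nu$ by $\nu$ changes it by $O(1/m)$. Also $\mathcal K''(\nu)=\mathcal K_0''(\bar\nu)+O(1/m)$. Thus $f=p_{\mathcal K}(1+O(1/m))$ on a fixed interval $[-z_1,z_1]$.

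### The tail in (c)

Put

$$w=\frac r{\sqrt m}=\nu\Big(2\int_0^1\tau\,\mathcal K''(\tau\nu)\,d\tau\Big)^{1/2}.$$

This is a smooth change of variable with $w\,dw=\nu\mathcal K''d\nu$. Therefore

$$p_{\mathcal K}(z)\,dz=\sqrt m\,\phi(\sqrt m\,w)\,\frac{w}{\nu\sqrt{\mathcal K''(\nu)}}\,dw .$$

The last fraction is smooth, bounded below, and equal to $1$ at $w=0$. Write it as $1+wg(w)$ with $g$ smooth. Then $g(w)/\sqrt m=1/\tilde r-1/r$.

Let $w_1\ge c$ be the value of $w$ at $z_1$. Integrating the term $wg(w)$ by parts gives

$$\int_z^{z_1}p_{\mathcal K}=\mathrm{LR}_{\mathcal K}(z)+\frac1m\int_w^{w_1}\sqrt m\,\phi(\sqrt m\,\tau)\,g'(\tau)\,d\tau+O(e^{-cm}).$$

The middle term is $O(1/m)$ times the left side. Hence

$$\mathrm{LR}_{\mathcal K}(z)=(1+O(1/m))\int_z^{z_1}p_{\mathcal K}+O(e^{-cm}). \tag{11}$$

By Lemma 3, the events $\{\hat\theta\notin U\}$ and $\{Z>z_1\}$ have exponentially small probability. So $P(Z>z)$ also has the form of the right side of (11). Finally,

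$$c\sqrt m\,e^{-Cmz^2}\le p_{\mathcal K}(z)\le C\sqrt m\,e^{-cmz^2}. \tag{12}$$

For $|z|\le\delta$ with $\delta$ small, the lower bound lets us absorb $O(e^{-cm})$ into the relative error. This proves (c).

### Part (d)

Let $\mathcal K_4$ be the Taylor polynomial. For $z=O(m^{-2/5})$, both saddlepoints are $O(m^{-2/5})$. On that range, $\mathcal K-\mathcal K_4$ and its first two derivatives are $O(m^{-2})$, $O(m^{-8/5})$ and $O(m^{-6/5})$ respectively. Hence $p_{\mathcal K_4}=p_{\mathcal K}(1+O(1/m))$.

Statements (11) and (12) hold for $\mathcal K_4$ by the same proof. By (12), for $|z|\le Am^{-2/5}$ both integrals in (11) can be cut at $A'm^{-2/5}$, with $A'$ a large constant, at a relative cost of $O(e^{-cm^{1/5}})$. So the tail formulas also agree up to a factor $1+O(1/m)$. ∎

## 6. A by-product: the corrected Edgeworth expansion

The proof above bypasses Proposition 3 of [1]. Keeping one more term gives a correct version of that proposition too.

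**Corollary 5.** *In the setting of (c), put $\mu=\mathcal K'(0)$, $\varsigma^2=\mathcal K''(0)/m$ and $k_j=\mathcal K^{(j)}(0)/\mathcal K''(0)^{j/2}$. With $He_j$ the Hermite polynomials, uniformly in $\tau$,*

$$P\Big(\frac{Z-\mu}\varsigma\le\tau\Big)=\Phi(\tau)-\phi(\tau)\Big[\frac{k_3He_2(\tau)}{6\sqrt m}+\frac{k_4He_3(\tau)}{24m}+\frac{k_3^2He_5(\tau)}{72m}\Big]+o(1/m).$$

*Proof.* Call a factor *regular* if it equals $1+b/m+O(m^{-3/2})$ with $b$ smooth in $\theta$ or $z$.

Let $w$ range over sums of two coordinate vectors, possibly equal. The squares $(w\cdot\Delta)^2$ span the quadratic forms in $\Delta$. So there are smooth $c_w(\theta)$ with

$$\frac{D_\pm}{\det J}=e^{v\cdot\Delta}+\sum_wc_w\big(\cosh(w\cdot\Delta)-1\big)+O(|\Delta|^3e^{C|\Delta|}).$$

As in (7), the remainder is at most $Cm^{-3/2}\sum_{w\in\mathcal W}e^{w\cdot\Delta}$. By Lemma 4 the error factor in (9) is regular, and hence so is the one in (a). By Lemma 4 again, so is the one in (10). Passing from $\bar\nu$ to $\nu$ contributes a regular factor, because $m(\nu-\bar\nu)$ is smooth. Thus $f/p_{\mathcal K}$ is regular.

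Put $z=\mu+\varsigma\tau$ with $|\tau|\le\log m$. Inverting $\mathcal K'$ gives

$$m[\nu z-\mathcal K(\nu)]=\frac{\tau^2}2-\frac{k_3\tau^3}{6\sqrt m}+\frac{(3k_3^2-k_4)\tau^4}{24m}+o(1/m),$$

$$\sqrt{\frac{\mathcal K''(0)}{\mathcal K''(\nu)}}=1-\frac{k_3\tau}{2\sqrt m}+\frac{(5k_3^2-2k_4)\tau^2}{8m}+o(1/m).$$

Multiplying out, we find a bounded constant $b_m$ such that

$$\varsigma f(z)=\phi(\tau)\Big[1+\frac{k_3He_3(\tau)}{6\sqrt m}+\frac{k_4He_4(\tau)}{24m}+\frac{k_3^2He_6(\tau)}{72m}+\frac{b_m}m+o(1/m)\Big].$$

By (12) and Lemma 3, the left side has mass $1-o(1/m)$ on $|\tau|\le\log m$. Hence $b_m=o(1)$, and integration finishes the proof. ∎

## 7. Why the printed statement is false

### The hypotheses

When $\beta$ and $\sigma^2$ are both estimated, Assumption B(ii) of [1] cannot hold. It requires the expected Hessian of each score component, at each unit, to be positive semidefinite. The $\beta_1$-score is affine in $\beta$, so its Hessian has a zero in position $(\beta_1,\beta_1)$. Its entry in position $(\beta_1,\sigma^2)$ is a positive multiple of a sum of squared transformed regressors, which is nonzero for some unit. Such a matrix is indefinite.

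The printed proposition therefore has content only for submodels. We use the one to which [1, §6.1] applies it, where $\lambda$ is the only unknown parameter.

### The example

Take $T=2$, $m=n$ even, no regressors, and known $\rho=0$ and $\sigma^2=1$. Let $\lambda_0=0$ and $\Lambda_1=[-\frac12,\frac12]$. Group the units in pairs $\{i,i'\}$, and let $(Wy)_i=y_{i'}$. Then $y\sim N(0,\mathrm{Id})$ and

$$\ell(\lambda)=\tfrac12\log(1-\lambda^2)-\frac{|y-\lambda Wy|^2}{2n}.$$

Assumption A holds. Indeed, $W$ is row-normalised with zero diagonal, $S^{-1}$ has absolute row and column sums at most $2$, $\operatorname{tr}(W+W')^2=4n$, and $2[L(0)-L(\lambda)]=\lambda^2-\log(1-\lambda^2)$. The matrix $M$ plays no role. To satisfy A(iv) literally, let $4$ divide $n$ and take for $M$ a second pairing that commutes with $W$ and shares no pair with it.

In the notation of [1], the score of unit $i$ is

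$$\psi_i(\lambda)=y_{i'}(y_i-\lambda y_{i'})-\frac{\lambda}{1-\lambda^2}.$$

Thus $\psi_i''(0)=0$ and $M_{i,T}=2$ for every $i$, which gives B and D(iv).

Let $q$ be $C^2$ with $q'(0)=1$, so that C holds. The first kernel of [1] is $g_{i,T}=y_iy_{i'}/4$. Its characteristic function is $(1+\tau^2/16)^{-1/2}$, which gives the Cramér condition D(iii). Both kernels are polynomials of bounded degree, with bounded coefficients, in at most four standard normals. This gives D(i) and D(ii).

Consider any quartic

$$\tilde{\mathcal K}(\nu)=\frac bn\nu+\frac v2\nu^2+\frac{c_3}6\nu^3+\frac{c_4}{24}\nu^4,$$

where $b,v,1/v,c_3,c_4$ may depend on $n$ but are bounded, and $v>0$. The function (A.42) of [1] has this form with $b=0$. This is so whether its variance is taken from the printed formula (A.13) or read as the exact variance of $Z$, which is asymptotic to $1/(2n)$ by Theorem 1(a).

Put $q_\gamma(\lambda)=\lambda+|\lambda|^\gamma/\gamma$.

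**Proposition 6.** *In this model, the assertion that $Z$ has density $p_{\tilde{\mathcal K}}\,(1+O(1/n))$ is false in each of the following cases.*

1. *$q(\lambda)=\lambda$, with the coefficients printed in [1], on $|z|\le 2n^{-1/2}$.*
2. *$q=q_2$, with $b=0$ and any $v,c_3,c_4$, on $|z|\le2n^{-1/2}$.*
3. *$q=q_{5/2}$, with any coefficients, on $|z|\le2n^{-1/2}$.*
4. *$q=q_4$, with any coefficients, on any fixed neighbourhood of $0$.*

*Proof.* **Case 1.** Here $\Sigma=2$, so $\sqrt n\,\hat\lambda$ converges to $N(0,\frac12)$. Formula (A.13) of [1] gives $v\to4Eg_{i,T}^2=\frac14$. So the density approximation has the wrong limit. So does the tail approximation: at $z=n^{-1/2}$ it tends to $1-\Phi(2)$, whereas the true tail tends to $1-\Phi(\sqrt2)$. The cause is that [1] treats the unit scores as independent, while here $\psi_i(0)=\psi_{i'}(0)$.

**A symmetry.** Changing the sign of one coordinate in each pair preserves the law of $y$ and turns $\ell(\lambda)$ into $\ell(-\lambda)$. Since $\ell$ is strictly concave, $\hat\lambda$ has a symmetric law. Each $q_\gamma$ is increasing on $\Lambda_1$. The assertion would therefore force the odd part of

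$$\lambda\mapsto\log\big[p_{\tilde{\mathcal K}}(q_\gamma(\lambda))\,q_\gamma'(\lambda)\big] \tag{13}$$

to be $O(1/n)$.

**Cases 2 and 3.** For $z=O(n^{-1/2})$, Taylor expansion gives

$$\log p_{\tilde{\mathcal K}}(z)=\text{const}-\frac{nz^2}{2v}+\frac{nc_3z^3}{6v^3}+\Big(\frac bv-\frac{c_3}{2v^2}\Big)z+O(1/n).$$

At $\lambda=\tau/\sqrt n$ with $0<\tau\le1$, the odd part of (13) is thus

$$n^{(1-\gamma)/2}\Big(\tau^{\gamma-1}-\frac{\tau^{\gamma+1}}{\gamma v}\Big)+n^{-1/2}\Big[\Big(\frac bv-\frac{c_3}{2v^2}\Big)\tau+\frac{c_3\tau^3}{6v^3}\Big]+O(1/n).$$

Distinct powers of $\tau$ are linearly independent, so the coefficient of each must be $O(1/n)$. For $\gamma=2$ and $b=0$, the coefficient of $\tau$ forces $c_3/v^2\to2$, while that of $\tau^3$ forces $c_3/v^2\to3$. For $\gamma=5/2$, the coefficient of $\tau^{3/2}$ is $n^{-3/4}$. Both are contradictions.

**Case 4.** Pass to a subsequence along which the coefficients converge. Let $j$ be the local Legendre transform of the limiting quartic. Then $n^{-1}\log p_{\tilde{\mathcal K}}\to-j$, so by (13) the function $j(q_4(\lambda))$ is even near $0$.

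Its cubic Taylor coefficient is $-c_3/(6v^3)$, so $c_3=0$. Then $j$ is even and strictly increasing in $|z|$ near $0$. This forces $q_4(\lambda)=-q_4(-\lambda)$, which is false. ∎

The choice $q=q_2$ also refutes Proposition 3 of [1]. Let $\varsigma\asymp n^{-1/2}$ be the standard deviation used there. By symmetry,

$$P(Z\le q_2(\varsigma))+P(Z\le q_2(-\varsigma))=1 .$$

The printed expansion, evaluated at the corresponding points $\pm1+\varsigma/2$, gives $1+\phi(1)\varsigma+O(1/n)$ for this sum.
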